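\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tX}{\mathsf{X}}
\newcommand{\key}{\mathrm{key}}

\title{Computing Exact Shortest Paths among Curved Obstacles\\ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of finding a Euclidean shortest path between two points in the plane among $h$ pairwise disjoint curved obstacles (splinegons) with $n$ vertices in all. The usual primitives on curved edges are intersections with lines, tangents, and arc lengths. With these primitives, the best known exact algorithm, due to Chen and Wang, needs $\Theta(n+h^2)$ time in the worst case. The $O(n\log n)$ time algorithm of Hershberger, Suri, and Y{\i}ld{\i}z is exact only if it is also given an oracle for intersecting bisectors. We give a deterministic exact algorithm that runs in $O(n+h\log^3h)$ time and needs no such oracle. This has the following consequences.
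\begin{enumerate}
\item To our knowledge, it is the first exact algorithm with the usual primitives that is subquadratic in the worst case, even for disjoint disks.
\item The problem is solved in optimal $O(n)$ time whenever $h=O(n/\log^3n)$.
\item A shortest path among $n$ convex pseudodisks of constant complexity can be found in $O(n\log^3n)$ time instead of $O(n^2)$ time.
\end{enumerate}
The main new technique follows bisectors combinatorially through a subdivision, using a shared dictionary of crossing sequences, so that no point of a bisector is ever computed.
\end{abstract}

\section{Introduction}

Shortest paths among polygonal obstacles in the plane can now be computed in optimal time \cite{Chan,HS99,Wang}. Curved obstacles are harder. The fast polygonal algorithms intersect bisectors, and the equation of a bisector among curved obstacles involves arc lengths. Already for disks it mixes square roots with inverse trigonometric functions. Exact algorithms have therefore either examined all free common tangents, which takes quadratic time, or assumed that bisectors can somehow be intersected. We show that neither is necessary.

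\subsection{The Geometric Setting and Our Results}

We use the setting of Chen and Wang \cite{CW}. A \emph{splinegon} \cite{DS} is a simple region whose boundary consists of convex arcs of constant complexity, called its \emph{edges}. An edge may be straight, and it may bulge inward or outward. The input consists of $h$ pairwise disjoint splinegons with $n$ vertices in total, and two points $s$ and $t$. The goal is a shortest $s$-$t$ path in the \emph{free space}, that is, a shortest path that avoids the interiors of the splinegons.

We work in the real RAM, as in \cite{CW,HS99}, so sums of lengths are compared exactly. The following \emph{primitives} take constant time: intersecting an edge with a line; finding the tangents to an edge through a given point or in a given direction; finding the common tangents of two edges; and measuring the length of an edge between two of its points. Shortest paths need not be unique.

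Our result (Theorem~\ref{thm:main}) is a deterministic algorithm that finds an exact shortest path in
\[
O(n+h\log^3h)
\]
time. The known lower bound is $\Omega(n+h\log h)$, and it holds even for polygons (see \cite{Wang}). We match it when $h=O(n/\log^3n)$. For larger $h$ a factor of at most $O(\log^2h)$ remains, which we have not been able to remove.

\subsection{Previous Work}

For polygonal obstacles, Mitchell \cite{Mit} obtained the first subquadratic algorithm, and Hershberger and Suri \cite{HS99} obtained $O(n\log n)$ time. Wang \cite{Wang} achieved $O(n+h\log h)$ time given a triangulation of the free space, and Chan \cite{Chan} recently showed how to triangulate within the same bound.

For $n$ disks, an $O(n^2\log n)$ time algorithm goes back to Chew \cite{Chew}. Chen, Hershberger, and Wang \cite{CHW} handle $n$ convex pseudodisks in $O(n^2)$ time. For general splinegons, Chen and Wang \cite{CW} achieve $O(n+h\log^{1+\epsilon}h+k)$ time for any constant $\epsilon>0$. Here $k$ is the size of a graph of free common tangents, and $k=\Theta(h^2)$ in the worst case. Hershberger, Suri, and Y{\i}ld{\i}z \cite{HSY} achieve $O(n\log n)$ time provided that a certain kind of bisector intersection can be computed in $O(\log n)$ time. With the usual primitives alone, their algorithm returns a path of relative error $\epsilon$ in $O(n\log n+n\log\frac1\epsilon)$ time. The papers \cite{CW} and \cite{HSY} are the closest to ours.

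We build on several earlier ideas. Our decomposition is a variant of the conforming subdivisions of \cite{HS99,HSY,Wang}, and we process it in essentially the order used in \cite{HS99}. Splitting a wavefront at the path that first reaches a vertex is the ``one angle, one split'' rule of Chen and Han \cite{CH}. Paths are represented as in Guibas and Hershberger \cite{GH}. The Monge property of geodesic distances was exploited in \cite{HS97}, and discarding a candidate by comparing it with its two neighbors comes from matrix searching \cite{SMAWK}. What is new is the tracing method of Section~\ref{sec:key} and its analysis. Its dictionary is in the spirit of Ziv--Lempel parsing \cite{ZL}, and the compressibility of non-crossing curves is familiar from work such as \cite{EN}.

\section{An Overview of Our Algorithm}

The first step, in Section~\ref{sec:dec}, cuts the relevant part of the free space into cells along $O(h)$ segments called \emph{portals}. Each cell has $O(1)$ portals. Apart from some auxiliary cuts, each portal has only $O(1)$ other portals nearby.

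The second step, in Section~\ref{sec:walks}, describes a homotopy class of paths from $s$ by the sequence of portals that it crosses. We call such a sequence a \emph{wavelet}. The wavelets at a portal have a natural left-to-right order, and their path lengths satisfy a Monge inequality.

The third step, in Section~\ref{sec:prop}, processes the portals in the manner of Dijkstra's algorithm while splitting and concatenating sorted lists of wavelets. It asks $O(h)$ queries of a single kind: which wavelet of a given list first reaches a given nearby portal endpoint?

Binary search answers such a query unless some wavelet in the list is beaten by both of its neighbors. The algorithm of \cite{HSY} removes these wavelets in time by intersecting bisectors. In Section~\ref{sec:key} we instead follow the two bisectors of a wavelet from cell to cell, evaluating lengths only at portal endpoints, until an endpoint separates them. One such search can cross $\Theta(h)$ cells, so the searches record the pieces they traverse in a common dictionary and jump over recorded pieces. Two facts make this efficient. The wavelets actually travel along only $O(h\log h)$ distinct pieces. Also, a search pauses after recording $O(\log h)$ new pieces, so it wastes little on a future that never takes place.

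Section~\ref{sec:wrap} adds up the costs.

\section{The Decomposition of the Free Space}
\label{sec:dec}

We start from the corridor structure of \cite{CW}, which extends that of \cite{KMM} to splinegons. A boundary chain of a region is \emph{reflex} if it is convex toward the interior of the region.

\begin{fact}[{\cite[Sections 3 and 4]{CW}}]\label{fact:corridor}
Regard $s$ and $t$ as point obstacles. In $O(n+h\log^{1+\epsilon}h)$ time one can compute a subset $Q$ of the free space that has $O(n)$ edges and contains a shortest $s$-$t$ path. It is the union of $O(h)$ junction regions, open hourglasses, funnels, and corridor paths. A junction region has constant complexity. An open hourglass is bounded by two segments and two reflex chains. A funnel is bounded by one segment and two reflex chains that meet at its apex. A corridor path joins the apices of two funnels.
\end{fact}

From now on all paths lie in $Q$, and $d(z)$ is the distance from $s$ to $z$ in $Q$. Let $Q'$ be $Q$ without the corridor paths. Choose the coordinate axes so that no straight piece of $\partial Q'$ is axis-parallel. An hourglass or a funnel has at most four convex corners, so its reflex chains turn by at most $2\pi$ in total. Hence $\partial Q'$ can be cut, in $O(n)$ time, into $O(h)$ \emph{chains} that are strictly monotone in both $x$ and $y$.

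Only $O(1)$ chains meet at any point $v$. Indeed, among the junction regions and corridors around $v$, all but the two outermost are filled by $Q'$ near $v$. The only exception is a corridor whose hourglass is pinched at $v$, and such a corridor subtends an angle of at least $\pi$ there.

Let $V$ consist of $s$, $t$, the apices, and the endpoints of the chains. Then $|V|=O(h)$.

\begin{fact}[{\cite{HS99}; see also \cite[Section 3.1]{Wang}}]\label{fact:hs}
In $O(|V|\log|V|)$ time one can compute a subdivision $\calD$ of a square containing $V$ into $O(|V|)$ \emph{boxes} with the following properties. Each box is an axis-parallel square or square annulus with $O(1)$ edges on its boundary. Each point of $V$ is interior to a square box, and no box contains two of them. For each edge $e$ of $\calD$, only $O(1)$ boxes come within distance $2|e|$ of $e$.
\end{fact}

\begin{lemma}\label{lem:dec}
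In $O(n+h\log h\log n)$ further time we can choose $O(h)$ \emph{portals} in $Q$, each classified as \emph{short} or \emph{long}, such that the following hold.
\begin{enumerate}
\item Each portal is an axis-parallel segment or a point, and two portals meet only at endpoints. The points $s$ and $t$ and the ends of the corridor paths are short portals of length zero.
\item Cutting $Q$ along the portals gives \emph{cells} with $O(n)$ edges in total. Each cell is a topological disk or a corridor path. It has $O(1)$ portals on its boundary, at most one of which is long.
\item There is a constant $\lambda$ such that, for every short portal $e$, at most $\lambda-2$ portals come within Euclidean distance $2|e|$ of $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shift $\calD$ infinitesimally so that no chain passes through a vertex of $\calD$. A chain crosses each edge of $\calD$ at most once. The chains cut the edges of $\calD$ into \emph{fragments} and the boxes into \emph{parts}. There may be quadratically many of these, so we keep only some.

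An \emph{arc} is a maximal piece of a chain within one box. Two arcs are \emph{parallel} if, together with two subsegments of edges of the box, they bound a disk in the box that contains no point of $V$. At most $O(1)$ arcs of a box end at a point of $V$. The others are disjoint, and the box has $O(1)$ edges and at most one hole or point of $V$, so they form $O(1)$ classes of parallel arcs. The part between two consecutive arcs of one class is a \emph{strip}. The remaining parts of the box have $O(1)$ arcs and fragments on their boundaries in total.

The short portals are the points listed in (1) and the fragments in $Q'$ that bound at least one part other than a strip. Omitting all other fragments merges each maximal run of strips into a disk bounded by two portals and two chains. Any other part is a disk unless it surrounds the hole of an annulus or an isolated point $s$ or $t$. In that case we draw a long portal vertically from a top corner of the hole, or from the point, up to the outer boundary of the part. If it ends on a short portal, we split that portal there. This gives (1) and (2). Each box meets $O(1)$ portals, so (3) follows from Fact~\ref{fact:hs}.

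For the construction, sweep the chains once horizontally and once vertically, keeping the sweep status in a persistent search tree. A chain is intersected with an axis-parallel line in $O(\log n)$ time, so the sweeps take $O(h\log h\log n)$ time. They give access by rank to the chains crossing any edge of $\calD$. Along such an edge the arcs of each class are consecutive, and $O(1)$ intersections with lines decide whether two arcs are parallel. So $O(1)$ binary searches per edge find all short portals, in $O(\log h\log n)$ time per edge. Finally, we add the long portals and assemble the cells by sorting the portal endpoints along the chains.
\end{proof}

\section{Walks and Wavelets}
\label{sec:walks}

\subsection{Preliminaries}

A \emph{gate} is a portal together with a direction of crossing it. A gate has a left and a right endpoint, which coincide if its length is zero. The portal $s$ has just one gate, which enters its cell, and $t$ has just one, which leaves its cell. The \emph{exits} of a gate $g$ are the gates that leave the cell entered by $g$, other than the reverse of $g$. A \emph{step} is a gate followed by one of its exits. A \emph{walk} is a sequence of gates in which every two consecutive gates form a step. If the walk $r$ ends at the gate where $r'$ starts, then $rr'$ denotes their concatenation.

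The \emph{sleeve} of a walk is obtained by taking a fresh copy of the cell of each step and gluing consecutive copies along their common gate. Regarding a corridor path as an infinitely thin strip, the sleeve is a flat disk with all gate endpoints on its boundary. As in a simple polygon, any two points of a sleeve are joined by a unique shortest path, called their \emph{geodesic}, and the distance from a fixed point is convex along every segment.

A \emph{wavelet} at the gate $g$ is a walk from $s$ to $g$. A \emph{probe} $p$ of $g$ is a walk $r$ that starts at $g$, together with a choice of the left or the right endpoint of the last gate of $r$. The \emph{depth} of $p$ is the number of steps of $r$, which may be zero. For a wavelet $w$ at $g$, let $w(p)$ be the length of the geodesic from $s$ to the chosen endpoint in the sleeve of $wr$. This is the length of a path in $Q$. Conversely, take any path from $s$ to a portal endpoint, list the gates it crosses, and cancel consecutive opposite gates. The result is a walk whose geodesic is no longer than the path.

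The probes of $g$ are ordered from left to right as follows. The left endpoint of $g$ comes first. Then come the probes that pass through each exit of $g$, taking the exits from left to right and ordering the probes of one exit recursively. The right endpoint of $g$ comes last. Thus the probes whose walks begin with $r$ form an interval, bounded by the two endpoints of the last gate of $r$.

The wavelets at $g$ are ordered in the same way, looking backward. Read two distinct wavelets backward from $g$ until they first differ. There they enter the same cell through different gates, and the one that enters farther to the left comes first. We write $\prec$ for both orders. Note that $w\prec w'$ implies $wr\prec w'r$, and that the wavelets with a given suffix are consecutive.

\begin{lemma}\label{lem:monge}
If $w\prec w'$ are wavelets at $g$, then $w'(p)-w(p)$ is nonincreasing as the probe $p$ of $g$ moves from left to right.
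\end{lemma}

\begin{proof}
Let $p\prec p'$. Glue the sleeves of $w$ and $w'$ along their common suffix, glue the sleeves of $p$ and $p'$ along their common prefix, and join the two results at $g$. This gives a disk. A geodesic in one of its sleeves is also shortest in the disk, since any excursion through a gate can be shortcut along that gate. The start of $w$, the end of $p$, the end of $p'$, and the start of $w'$ lie on the boundary in this cyclic order. So the geodesics that realize $w(p')$ and $w'(p)$ meet. Exchanging their final parts gives $w(p)+w'(p')\le w(p')+w'(p)$.
\end{proof}

\subsection{Computing the Lengths}

The \emph{profile} of a walk consists of the four geodesics from an endpoint of its first gate to an endpoint of its last gate. We store each geodesic as a sequence of \emph{pieces} (segments and portions of edges) in a persistent balanced tree. Each node records the total length of its pieces and whether they include a left or a right turn. All walks that we use have $O(h)$ steps, so these trees have height $O(\log n)$.

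A geodesic in a simple splinegon can be found in linear time \cite{MS}. Hence the profiles of all single steps are computed in $O(n)$ total time. The next lemma adapts the concatenation technique of \cite{GH} to curved pieces.

\begin{lemma}\label{lem:concat}
Given the profiles of $r$ and $r'$, the profile of $rr'$ can be computed in $O(\log n)$ time.
\end{lemma}

\begin{proof}
Let $g$ be the common gate. Let $u$ be an endpoint of the first gate of $r$, and let $v$ be an endpoint of the last gate of $r'$. We compute the geodesic from $u$ to $v$.

The geodesics from $u$ to the left and right endpoints of $g$ coincide at least up to the last point where the left one turns right or the right one turns left. We find this point in $O(\log n)$ time. Beyond it the two geodesics are the convex sides of a funnel. The geodesic from $u$ to any $z\in g$ follows one side and then leaves it along a tangent. Let $\varphi(z)$ be its length, and define $\psi(z)$ in the same way for $v$. Both functions are convex on $g$. We need a minimizer of $\varphi+\psi$, that is, a place where the nondecreasing function $\varphi'$ crosses the nonincreasing function $-\psi'$, or else an endpoint of $g$. If a funnel degenerates to $g$ itself, the corresponding derivative is constant.

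Extend the tangent lines at the ends of the pieces of the first funnel until they hit $g$. Each such line gives, in constant time, a point on the graph of $\varphi'$, and these points come in sorted order. The second funnel does the same for $-\psi'$. We run two binary searches together. Let their current points be $(z_1,\sigma_1)$ on $\varphi'$ and $(z_2,\sigma_2)$ on $-\psi'$, and suppose that $z_1\le z_2$; the other case is symmetric. If $\sigma_1\le\sigma_2$, then some minimizer lies at or after $z_1$. Otherwise some minimizer lies at or before $z_2$. In either case one of the searches advances. Once a search is down to a single piece or corner, its derivative can be evaluated in constant time, and the other search finishes alone.

After $O(\log n)$ steps we have an interval of $g$ that contains a minimizer and on which each tangent touches a fixed piece or corner. The minimizer is an end of this interval or lies on a common tangent of these two objects, so $O(1)$ primitives find it. The geodesic is then assembled by $O(1)$ splits and joins of the trees.
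\end{proof}

In particular, $w(p)$ is obtained in $O(\log n)$ time from the profiles of $w$ and of the walk of $p$.

\subsection{Straight Walks}

A walk is \emph{straight} if the geodesic between the left endpoints of its first and last gates is disjoint from the geodesic between the right endpoints.

\begin{lemma}\label{lem:orders}
In $O(h)$ time we can compute four linear orders of the portals such that the portals of every straight walk are strictly increasing in at least one of them.
\end{lemma}

\begin{proof}
The two disjoint geodesics bound an open hourglass. Any line strictly between its two inner tangents gives a segment in the sleeve that runs from the first gate to the last and avoids both geodesics. We may take this segment not to be axis-parallel. It crosses the portals of the walk in order, at interior points. By symmetry it suffices to find one order that works for all segments heading northeast.

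Let $[x^-(e),x^+(e)]$ and $[y^-(e),y^+(e)]$ be the projections of a portal $e$ on the axes. Write $e\to e'$ if $x^-(e)<x^+(e')$ and $y^-(e)<y^+(e')$. Consecutive portals along the segment satisfy this relation. The relation is acyclic. This is essentially a result of Guibas and Yao \cite{GY}, and we include the short proof.

Portals are axis-parallel and do not cross, so there are no cycles of length one or two. Take a shortest cycle, and let $e_1\to e_2\to e_3\to e_4$ be consecutive on it, where $e_3$ has the least $x^+$ and possibly $e_4=e_1$. Since $x^-(e_2)<x^+(e_3)$, the value $x^-(e_2)$ is less than both $x^+(e_1)$ and $x^+(e_4)$. By minimality, $e_2\not\to e_1$ and $e_2\not\to e_4$. So $y^+(e_1)$ and $y^+(e_4)$ are both at most $y^-(e_2)$. Then $y^-(e_3)<y^+(e_4)\le y^+(e_2)$, and $e_3\not\to e_2$ forces $x^+(e_2)\le x^-(e_3)$. Now
\[
x^-(e_1)<x^+(e_2)\le x^+(e_3)\qquad\text{and}\qquad y^-(e_1)\le y^-(e_2)<y^+(e_3).
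\]
Thus $e_1\to e_3$, which gives a shorter cycle, a contradiction.

It remains to sort topologically, using only the $O(h)$ related pairs of portals that lie on a common cell.
\end{proof}

\section{Propagating the Wavelets}
\label{sec:prop}

\subsection{The Algorithm}

Fix an endpoint $\hat e$ of each short portal $e$, and let $\kappa(e)=d(\hat e)+|e|$. By the triangle inequality,
\begin{equation}\label{eq:kappa}
d(z)\le\kappa(e)\le d(z)+2|e|\qquad\text{for all }z\in e.
\end{equation}
Every portal is \emph{open} or \emph{closed}, and so are its gates. Long portals always stay open. Each closed gate holds a \emph{list} of wavelets at that gate, sorted by $\prec$. A \emph{route} is a walk of between $1$ and $\lambda$ steps whose first gate is closed and whose other gates are open. Only $O(1)$ routes start or end at any given gate.

A \emph{query} specifies a nonempty list and a probe $p$ of depth at most $\lambda$. It returns the leftmost wavelet $w$ of the list that minimizes $w(p)$. A wavelet is \emph{redundant} if, at every probe of its gate, one of its two neighbors in the list has a value no larger than its own. The data structure that answers the queries is allowed to delete redundant wavelets, one at a time.

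Let $r$ be a route whose first gate has a nonempty list $W$. A \emph{transfer} along $r$ works as follows. Let $p_1\prec p_2$ be the probes given by $r$ and the two endpoints of its last gate. Query $W$ at $p_1$ and $p_2$, obtaining $u$ and $v$. We have $u\preceq v$: otherwise $u(p_1)<v(p_1)$, and Lemma~\ref{lem:monge} would give $u(p_2)<v(p_2)$. Remove from $W$ the wavelets strictly between $u$ and $v$, and output the sorted list of all $wr$ with $u\preceq w\preceq v$. Thus $u$ and $v$ are copied, and the wavelets between them are moved.

Each open short portal has a key, initially $\infty$. To \emph{relax} a closed gate with a nonempty list, consider each route from it to a short portal $e$. Let $p$ be the probe given by the route and $\hat e$. Query the list at $p$, and if the answer $w$ has $w(p)+|e|<\key(e)$, lower $\key(e)$ to this value.

At the start only $s$ is closed. Its list holds the wavelet with no steps, and we relax its gate. Then we repeat the following.
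\begin{enumerate}
\item Select an open short portal $e$ with the least key. If $e=t$, stop.
\item For each gate $g$ of $e$, perform a transfer along every route that ends at $g$ and does not meet $e$ earlier. Concatenate the outputs, in the left-to-right order of the routes, to form the list of $g$.
\item Close $e$ and relax its gates.
\end{enumerate}
No route is a proper suffix of another, because only its first gate is closed. So the concatenation in Step 2 is sorted. In total there are $O(h)$ transfers and $O(h)$ queries. Each transfer creates at most two wavelets.

\subsection{Correctness}

\begin{lemma}\label{lem:transfer}
Consider a transfer from $W$ along $r$, and let $p$ be a probe of the first gate of $r$. If the walk of $p$ begins with $r$, then the minimum of $w(p)$ over $W$ is attained by a wavelet that is moved or copied. Otherwise it is attained by a wavelet that stays in $W$.
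\end{lemma}

\begin{proof}
In the first case $p_1\preceq p\preceq p_2$. If $w\prec u$, then $u(p_1)\le w(p_1)$ implies $u(p)\le w(p)$ by Lemma~\ref{lem:monge}. If $v\prec w$, then likewise $v(p)\le w(p)$. In the second case, let $u\prec w\prec v$. If $p\prec p_1$, Lemma~\ref{lem:monge} gives $u(p)\le w(p)$. If $p_2\prec p$, it gives $v(p)\le w(p)$.
\end{proof}

\begin{lemma}\label{lem:correct}
Every selected portal $e$ has $\key(e)=\kappa(e)$. In particular, the algorithm stops with $\key(t)=d(t)$.
\end{lemma}

\begin{proof}
Let $e$ be an open short portal. An \emph{optimal pair} for $e$ is a wavelet $w$ in a current list and a walk $r$ from its gate to a gate of $e$, such that all gates of $r$ but the first are open and the geodesic of $wr$ to $\hat e$ has length $d(\hat e)$. We show by induction that every open short portal has an optimal pair. This is clear at the start, and deleting a redundant wavelet preserves it. If $r$ meets some portal twice, we can shortcut along that portal and obtain an optimal pair with fewer steps. So we consider only pairs in which $r$ repeats no portal.

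Let $e^*$ minimize $\kappa$ among the open short portals. We claim that if the walk $r$ of an optimal pair, for any portal, reaches $e^*$ after $i$ steps, then $i\le\lambda$. Suppose that $i>\lambda$. The portals reached after the first and second steps lie on a common cell, so one of them, say $e'$, is short. Let the geodesic of the pair cross $e'$ at $z'$ and $e^*$ at $z$. From $z'$ to $z$ it meets at least $i-1$ distinct portals, so by Lemma~\ref{lem:dec}(3) this portion is longer than $2|e'|$. The geodesic is a shortest path, so \eqref{eq:kappa} gives
\[
\kappa(e')\le d(z')+2|e'|<d(z)\le\kappa(e^*).
\]
Since $e'$ is open, this contradicts the choice of $e^*$ and proves the claim.

Apply the claim to an optimal pair $(w,r)$ for $e^*$ itself. It shows that $r$ is a route. Lists never gain wavelets after they are formed, and closed portals never reopen. So when the gate of $w$ was relaxed, $w$ was in its list and $r$ was a route. Hence $\key(e^*)\le\kappa(e^*)$. Keys come from actual paths, so no key is below the corresponding $\kappa$. It follows that the selected portal $e$ also minimizes $\kappa$, and that $\key(e)=\kappa(e)$.

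Finally, let $(w,r)$ be an optimal pair for another open short portal. If $r$ avoids $e$, then none of the routes used in Step 2 is a prefix of $r$. By Lemma~\ref{lem:transfer}, the list of $w$ retains a wavelet that is as good as $w$ for $r$. If $r$ meets $e$, then by the claim $r=r_1r_2$, where $r_1$ is one of the routes used in Step 2. No other such route is a prefix of $r$. By Lemma~\ref{lem:transfer}, the list retains an equally good wavelet until the transfer along $r_1$, and that transfer outputs a wavelet that forms an optimal pair with $r_2$.
\end{proof}

\subsection{The Time Complexity}

Maintaining the keys in a heap takes $O(h\log h)$ time. The remaining work is bounded by the following \textbf{key lemma}, which we prove in Section~\ref{sec:key}.

\begin{lemma}\label{lem:key}
All queries, transfers, and concatenations of the algorithm can be performed in $O(h\log^2h\log n)$ total time.
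\end{lemma}

\section{The Proof of Lemma~\ref{lem:key}}
\label{sec:key}

Section~\ref{sec:tracks} gives a condition under which binary search answers the queries. Section~\ref{sec:trace} gives the procedure that maintains this condition. Section~\ref{sec:count} bounds the number of calls to that procedure, and Section~\ref{sec:total} bounds the time.

\subsection{Triples and Their Tracks}
\label{sec:tracks}

A \emph{triple} consists of three consecutive wavelets $a\prec b\prec c$ of a list. At a probe $p$, we say that $a$ \emph{beats} $b$ if $a(p)\le b(p)$, and that $c$ \emph{beats} $b$ if $c(p)<b(p)$. The \emph{type} of $p$ is
\[
\tA\text{ if only $a$ beats $b$},\qquad
\tC\text{ if only $c$ does},\qquad
\tB\text{ if neither does},\qquad
\tX\text{ if both do}.
\]
By Lemma~\ref{lem:monge}, $a$ beats $b$ on an initial interval of the probes, and $c$ beats $b$ on a final interval. So from left to right the types form a run of $\tA$, then a run of either $\tB$ or $\tX$, and then a run of $\tC$. Any of the runs may be empty. This has two consequences.
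\begin{itemize}
\item If some probe has type $\tB$, then no probe has type $\tX$. When we find such a probe, we \emph{approve} the triple.
\item If no probe has type $\tB$, and in particular if some probe has type $\tX$, then $b$ is redundant. When we learn this, we delete $b$.
\end{itemize}
In both cases we say that the triple is \emph{resolved}.

A \emph{track} of the triple is a walk from its gate whose last gate has a left endpoint of type $\tA$ and a right endpoint of type $\tC$. Informally, both bisectors of $b$ run along the track. A prefix of a track is a track. Of any two tracks, one is a prefix of the other, since otherwise a probe of type $\tC$ would precede one of type $\tA$.

\begin{lemma}\label{lem:straight}
Every track is straight. Hence, for each triple, one of the four orders of Lemma~\ref{lem:orders} is increasing along all of its tracks.
\end{lemma}

\begin{proof}
Suppose that the left and right geodesics of a track share a point. Every geodesic from the first gate to the last runs between them and so passes through that point. The difference between the values of $a$ and $b$ is then the same at both endpoints of the last gate. But $a$ beats $b$ at the left endpoint and not at the right one, a contradiction. By Lemma~\ref{lem:orders}, a track therefore repeats no portal. So there is a longest track, and we apply Lemma~\ref{lem:orders} to it.
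\end{proof}

For each unresolved triple we keep a \emph{known track} $\tau$. It is represented by its last step and the profiles of $a\tau$, $b\tau$, and $c\tau$. Its number of steps is the \emph{lead} of the triple.

A \emph{direct step} finds the types of the endpoints of the last gate of $\tau$ and of all its exits. If one of them is $\tB$, we approve the triple. Otherwise, if some exit has endpoint types $(\tA,\tC)$, we append it to $\tau$. If neither happens, then by the order of the types no probe has type $\tB$, and we delete $b$. A direct step takes $O(\log n)$ time. A newly formed triple starts with a direct step from its own gate.

A list is \emph{clean} if each of its triples is approved or has lead at least $\lambda$.

\begin{lemma}\label{lem:clean}
In a clean list, a query can be answered by binary search. Moreover, if a transfer from a clean list moves the middle wavelet of a triple, then the route is a track of that triple.
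\end{lemma}

\begin{proof}
Let $p$ have depth at most $\lambda$. For an approved triple, $p$ does not have type $\tX$. For a triple with lead at least $\lambda$, the probe $p$ does not lie strictly between the two endpoints of the last gate of the known track, so its type is $\tA$ or $\tC$. Thus no wavelet is beaten by both of its neighbors at $p$. The values at $p$ therefore first decrease strictly along the list and then never decrease. Binary search finds the leftmost minimum.

Now let $u\prec b\prec v$ in a transfer. At $p_1$ the wavelet $b$ lies after the leftmost minimum, so $a(p_1)\le b(p_1)\le c(p_1)$ and the type is $\tA$. At $p_2$ it lies before the leftmost minimum, so $a(p_2)>b(p_2)>c(p_2)$ and the type is $\tC$.
\end{proof}

When $b$ is moved along $r$, its neighbors are moved or copied with it, and we regard $(ar,br,cr)$ as the same triple. If it was approved, it still has no probe of type $\tX$, and it stays approved. Otherwise $r$ is a prefix of its known track by Lemma~\ref{lem:clean}. The rest of that track remains valid, and the lead drops by the number of steps of $r$.

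So each transfer, with its share of the concatenation, forms only $O(1)$ new triples. Each deletion forms at most two. Only $O(h)$ wavelets are ever created, so \emph{there are $O(h)$ triples in the whole algorithm}.

We restore cleanliness after each change to a list. While some unresolved triple has lead less than $\lambda$, we call the procedure \textsc{Advance} on it.

\subsection{Advancing a Track}
\label{sec:trace}

Let $H=\Theta(\log h)$ be an integer such that there are at most $2^H$ portals. Fix one of the four orders, and number the portals $0,1,2,\dots$ accordingly. For $0\le j\le H$, a \emph{$j$-interval} is the set of portals whose numbers lie in a range $[i2^j,(i+1)2^j)$. A step is \emph{$j$-marked} if its two portals lie in different $j$-intervals. A \emph{$j$-block} is a walk of at least two steps in which the first and last steps are $j$-marked and no other step is.

For each order, each level $j$, and each step, we keep a \emph{dictionary} of $j$-blocks that begin with this step. The dictionaries are initially empty and are shared by all triples. Only blocks that are increasing in the order will be stored. With a block we store its last step and the profile of its \emph{body}, which is the block without its first gate.

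No block in a dictionary is a prefix of another. So their bodies determine disjoint intervals of probes, and we keep the blocks in a balanced search tree in this left-to-right order.

Suppose that the known track $\tau$ of a triple ends with the first step of these blocks. A \emph{lookup} searches for a block whose body extends $\tau$ to a longer track. At a node of the tree, it finds the types of the two endpoints at the end of the body, in $O(\log n)$ time.
\begin{itemize}
\item If either type is $\tB$ or $\tX$, the triple is resolved.
\item If the types are $(\tA,\tC)$, the lookup succeeds.
\item If they are $(\tA,\tA)$, the search goes right. If they are $(\tC,\tC)$, it goes left.
\end{itemize}
If the lookup fails, then the block that does extend $\tau$, if there is one, is absent and belongs at the position where the search ended.

Each triple has a \emph{current order}, initially the first of the four. The next procedure assumes that the last step of $\tau$ is increasing and $j$-marked in the current order. It extends $\tau$ until $\tau$ leaves the $j$-interval $I$ that it has just entered.

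\medskip
\noindent\textsc{Cross}$(j)$:
\begin{enumerate}
\item Perform a lookup in the level-$j$ dictionary of the last step of $\tau$. If it succeeds, append the body of the block to $\tau$ and return.
\item If $j=0$, take a direct step. If $j>0$, call \textsc{Cross}$(j-1)$, and if $\tau$ still ends in $I$, call \textsc{Cross}$(j-1)$ again.
\item Store the $j$-block just traversed in the dictionary searched in Step 1.
\end{enumerate}

The interval $I$ consists of two $(j-1)$-intervals, so an increasing walk has left $I$ after at most two recursive calls. The profile needed in Step 3 takes at most one concatenation. The block stored in Step 3 is new, because the lookup failed and the recursive calls change only lower levels.

\medskip
\noindent\textsc{Advance}: As long as the last step of $\tau$ is not increasing in the current order, discard this order for the triple and take the next one. Then repeatedly call \textsc{Cross}$(j)$, where $j$ is the highest level at which the last step of $\tau$ is marked. Stop at once, keeping $\tau$ and abandoning all pending calls of \textsc{Cross}, when
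\begin{enumerate}
\item[(a)] the triple is resolved, or
\item[(b)] a direct step appends a step that is not increasing in the current order, or
\item[(c)] $H$ blocks have been stored during this call of \textsc{Advance}.
\end{enumerate}

By Lemma~\ref{lem:straight}, one of the four orders is never discarded.

\begin{lemma}\label{lem:advance}
A call of \textsc{Advance} makes $O(H)$ calls of \textsc{Cross}.
\end{lemma}

\begin{proof}
Suppose that the last step is increasing and that $j$ is the highest level at which it is marked. Then it goes from the lower half of a $(j+1)$-interval to the upper half. When \textsc{Cross}$(j)$ returns, $\tau$ has left this upper half by an increasing step, so its new last step is $(j+1)$-marked. Hence the levels of the outermost calls strictly increase, and there are at most $H$ of them.

Every other call is one of at most two made by a call whose lookup failed. A call whose lookup failed either stores a block or is pending when \textsc{Advance} stops. There are at most $H$ calls of each of these two kinds.
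\end{proof}

\subsection{Bounding the Number of Calls}
\label{sec:count}

A block is \emph{real} if it is a contiguous subwalk of a wavelet that belongs to some list at some time. A stored block need not be real, since a triple may cease to exist before it travels along its known track. The wavelets can have $\Theta(h^2)$ steps in total, but the next lemma shows that they contain few distinct blocks.

\begin{lemma}\label{lem:blocks}
For each order and each level $j$, there are $O(h)$ distinct real $j$-blocks.
\end{lemma}

\begin{proof}
The \emph{tail} of a wavelet is its suffix starting with its last $j$-marked step, or the whole wavelet if it has no such step. Partition each list into \emph{classes} of wavelets with equal tails. The wavelets with a given suffix are consecutive, so each class is an interval of its list. Let $\Phi$ be the number of classes in all lists, including the outputs of transfers that await concatenation. Initially $\Phi=1$. Deletions and concatenations do not increase $\Phi$ and create no blocks.

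Consider a transfer along $r$, and let $m$ be the number of classes that meet the interval from $u$ to $v$. All of these, except the classes of $u$ and $v$, lie strictly between $u$ and $v$. So the old list loses at least $m-2$ classes.

If $r$ has no $j$-marked step, then the output has at most $m$ classes and contains no new block. In this case $\Phi$ increases by at most $2$.

If $r$ has a $j$-marked step, then the output is a single class, so $\Phi$ increases by at most $3-m$. The first $j$-marked step of $r$ completes at most one block for each of the $m$ classes, and fewer than $\lambda$ further blocks lie within $r$.

In both cases, the number of new real blocks plus the change in $\Phi$ is at most $\lambda+3$. There are $O(h)$ transfers and $\Phi$ is never negative, so the lemma follows.
\end{proof}

\begin{lemma}\label{lem:calls}
\textsc{Advance} is called $O(h)$ times.
\end{lemma}

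\begin{proof}
There are $O(h)$ triples. For each of them, at most one call stops by (a). At most three stop by (b), since each such call rules out an order.

Consider the calls of a fixed triple that stop by (c). Each of them lengthens the known track. When the last call for this triple begins, its lead is less than $\lambda$. Therefore all but at most $\lambda$ of these calls stopped at a point of the track that the middle wavelet has reached by then. The $H$ blocks stored by any such call are subwalks of that wavelet, so they are real.

A block is stored at most once for each order and level. By Lemma~\ref{lem:blocks}, only $O(hH)$ real blocks are stored in the whole algorithm. Hence $O(h)$ calls store $H$ real blocks each, and there are at most $\lambda+4$ other calls per triple.
\end{proof}

\subsection{The Total Time}
\label{sec:total}

By Lemma~\ref{lem:calls}, the dictionaries hold $O(h\log h)$ blocks in total. So a lookup visits $O(\log h)$ nodes and takes $O(\log h\log n)$ time. By Lemmas~\ref{lem:advance} and~\ref{lem:calls}, all calls of \textsc{Advance} take $O(h\log^2h\log n)$ time.

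Each list is stored in the leaves of a balanced tree that supports split and join. We append a route to all wavelets of a subtree lazily, by recording its profile and its number of steps at the root of the subtree. Such a record is pushed to the two children, by Lemma~\ref{lem:concat}, whenever we pass through the node. Each node also keeps the least lead of an unresolved triple whose middle wavelet lies below it.

With this representation, each of the following takes $O(\log h\log n)$ time: a split, a join, a deletion, retrieving the profile of one wavelet, setting up a new triple, updating a lead, and finding a triple with lead less than $\lambda$. Apart from the queries, the algorithm performs $O(h)$ such operations. By Lemma~\ref{lem:clean}, each of the $O(h)$ queries retrieves and evaluates $O(\log h)$ wavelets. The total is $O(h\log^2h\log n)$, which proves Lemma~\ref{lem:key}.\qed

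\section{Putting Things Together}
\label{sec:wrap}

By Fact~\ref{fact:corridor} and Lemma~\ref{lem:dec}, the cells are built in $O(n+h\log^{1+\epsilon}h+h\log h\log n)$ time. The profiles of the single steps and the four orders take $O(n)$ time. By Lemmas~\ref{lem:correct} and~\ref{lem:key}, the propagation finds $d(t)$ in $O(h\log^2h\log n)$ time. With each key we keep the geodesic that gave its value, so a shortest path can be read from the tree kept with $\key(t)$.

If $n\le h^2$, then $\log n=O(\log h)$. Otherwise $h\log^2h\log n=O(n)$. We thus obtain our main result.

\begin{theorem}\label{thm:main}
Among $h$ pairwise disjoint splinegons with $n$ vertices in total, an exact shortest path between two given points can be computed deterministically in $O(n+h\log^3h)$ time. The curved edges are accessed only through intersections with lines, tangents, and arc lengths.
\end{theorem}

Running this algorithm side by side with that of \cite{CW} gives $O(n+h\log^{1+\epsilon}h+\min\{k,h\log^3h\})$ time, so nothing is lost on inputs with few common tangents.

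The union of $n$ convex pseudodisks of constant complexity has $O(n)$ boundary vertices and can be computed in $O(n\log^2n)$ time \cite{KLPS}. As noted in \cite{CW}, it can then be treated as a set of disjoint splinegons. This gives the following improvement of the quadratic bound of \cite{CHW}.

\begin{corollary}
An exact shortest path between two points among $n$ convex pseudodisks of constant complexity, and in particular among $n$ arbitrary disks, can be computed in $O(n\log^3n)$ time.
\end{corollary}

\section{Conclusions}

We have shown that exact shortest paths among curved obstacles can be computed in near-linear time without intersecting bisectors. It is enough to know which portals a bisector crosses, and this information can be shared among the bisectors.

It remains open whether $O(n+h\log h)$ time is possible with the same primitives. Our three logarithmic factors come from the levels of the dictionary, the search within a dictionary, and the evaluation of a length. Unlike the algorithms of \cite{HS99,HSY,Wang}, ours does not produce a shortest path map for later queries. It would be interesting to know what kind of exact query structure can be built without a bisector oracle.

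\begin{thebibliography}{99}
\small

\bibitem{SMAWK} A. Aggarwal, M. Klawe, S. Moran, P. Shor, and R. Wilber. Geometric applications of a matrix-searching algorithm. \emph{Algorithmica}, 2:195--208, 1987.

\bibitem{Chan} T. M. Chan. Triangulating a polygon with holes in optimal (deterministic) time. arXiv:2603.21617, 2026.

\bibitem{CHW} D. Z. Chen, J. Hershberger, and H. Wang. Computing shortest paths amid convex pseudodisks. \emph{SIAM J. Comput.}, 42(3):1158--1184, 2013.

\bibitem{CW} D. Z. Chen and H. Wang. Computing shortest paths among curved obstacles in the plane. \emph{ACM Trans. Algorithms}, 11(4), 2015. arXiv:1103.3911.

\bibitem{CH} J. Chen and Y. Han. Shortest paths on a polyhedron. In \emph{Proc. 6th Symposium on Computational Geometry}, pages 360--369, 1990.

\bibitem{Chew} L. P. Chew. Planning the shortest path for a disc in $O(n^2\log n)$ time. In \emph{Proc. 1st Symposium on Computational Geometry}, pages 214--220, 1985.

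\bibitem{DS} D. P. Dobkin and D. L. Souvaine. Computational geometry in a curved world. \emph{Algorithmica}, 5:421--457, 1990.

\bibitem{EN} J. Erickson and A. Nayyeri. Tracing compressed curves in triangulated surfaces. \emph{Discrete Comput. Geom.}, 49:823--863, 2013.

\bibitem{GH} L. J. Guibas and J. Hershberger. Optimal shortest path queries in a simple polygon. \emph{J. Comput. Syst. Sci.}, 39:126--152, 1989.

\bibitem{GY} L. J. Guibas and F. F. Yao. On translating a set of rectangles. In \emph{Proc. 12th ACM Symposium on Theory of Computing}, pages 154--160, 1980.

\bibitem{HS97} J. Hershberger and S. Suri. Matrix searching with the shortest-path metric. \emph{SIAM J. Comput.}, 26(6):1612--1634, 1997.

\bibitem{HS99} J. Hershberger and S. Suri. An optimal algorithm for Euclidean shortest paths in the plane. \emph{SIAM J. Comput.}, 28(6):2215--2256, 1999.

\bibitem{HSY} J. Hershberger, S. Suri, and H. Y{\i}ld{\i}z. A near-optimal algorithm for shortest paths among curved obstacles in the plane. \emph{SIAM J. Comput.}, 51(4):1296--1340, 2022.

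\bibitem{KMM} S. Kapoor, S. N. Maheshwari, and J. S. B. Mitchell. An efficient algorithm for Euclidean shortest paths among polygonal obstacles in the plane. \emph{Discrete Comput. Geom.}, 18:377--383, 1997.

\bibitem{KLPS} K. Kedem, R. Livne, J. Pach, and M. Sharir. On the union of Jordan regions and collision-free translational motion amidst polygonal obstacles. \emph{Discrete Comput. Geom.}, 1:59--71, 1986.

\bibitem{MS} E. A. Melissaratos and D. L. Souvaine. Shortest paths help solve geometric optimization problems in planar regions. \emph{SIAM J. Comput.}, 21(4):601--638, 1992.

\bibitem{Mit} J. S. B. Mitchell. Shortest paths among obstacles in the plane. \emph{Int. J. Comput. Geom. Appl.}, 6(3):309--332, 1996.

\bibitem{Wang} H. Wang. A new algorithm for Euclidean shortest paths in the plane. \emph{J. ACM}, 70(2), 2023. arXiv:2102.12589.

\bibitem{ZL} J. Ziv and A. Lempel. Compression of individual sequences via variable-rate coding. \emph{IEEE Trans. Inf. Theory}, 24(5):530--536, 1978.

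\end{thebibliography}

\end{document}
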